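\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\PS{\mathcal{P}}
\def\QR{\mathcal{Q}}
\def\eps{\varepsilon}
\def\etal{{\em et al.}}

\begin{document}
\pagestyle{plain}

\title{Range Majority and Histogram Queries\\ for Less Than One Count per Colour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Exact range $\alpha$-majority data structures usually make one range
counting query for each candidate colour.  We show that, in the
cell-probe model, many counts over the same range cost much less than
this.  The reason is general: given quasi-polynomially many instances of
\emph{any} static problem with polynomially many queries and one-word
answers, linear space suffices to answer a common query on all of them
with $O(1)$ probes per instance.  We apply a quantitative form of this
theorem to $n$ points in $d \ge 2$ dimensions with $\sigma \ge n^{\eps}$
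colours.  For boxes, we obtain a dynamic structure of near-linear size
that finds all frequencies, and hence all majorities, with
$O(\sigma \lg^{2(d-1)/3} n)$ probes.  The same bound holds statically
for word-sized weights, below the known lower bound in the arithmetic
model.  For halfspaces and simplices, with any number of colours and
$n^{\eps} \le 1/\alpha \le n^{1-\eps}$, we answer $\alpha$-majority
queries in linear space with polynomially fewer probes than partition
trees.  Finally, the frequencies of the $k$ colours in a planar
rectangle can be reported with $O(n^{\eps}+k)$ probes in near-linear
space, which settles the planar cell-probe case of a question of
Glazenburg and Staals.
\end{abstract}

\section{Introduction}

When the points of a geometric data set belong to categories, a basic
question about a query range is how its points are divided among the
categories.  We may want the whole distribution, or only the categories
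that are frequent.  Either way, we face many range counting queries that
have the same range but concern disjoint point sets.  As the sets are
unrelated, it is natural to expect that the costs of these queries add
up, apart from what can be saved by sharing the search and by packing
short counters into words.  This paper shows that they do not.

Let $\PS$ be a set of $n$ points in $\mathbb{R}^d$, for a constant
$d \ge 2$, each having one of $\sigma$ colours.  For a range $\QR$, let
$\PS(\QR)$ be the set of points in $\QR$, and let $\PS(\QR,c)$ be those
among them that have colour $c$.  We consider the following queries:

\begin{itemize}
\item $\textsc{Majority}(\QR)$: Report each colour $c$ with
  $|\PS(\QR,c)| > \alpha|\PS(\QR)|$, where $\alpha \in (0,1)$.  Such a
  colour is an \emph{$\alpha$-majority} of $\QR$.
\item $\textsc{Histogram}(\QR)$: Report $|\PS(\QR,c)|$ for all $\sigma$
  colours.  This determines the $\alpha$-majorities for every $\alpha$.
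  In the \emph{weighted} version the points carry weights from an
  abelian group, and we report the total weight of each set
  $\PS(\QR,c)$.
\item $\textsc{Frequencies}(\QR)$: Report the $k$ colours that occur in
  $\QR$, each with its count.
\end{itemize}

\noindent
A \emph{dynamic} structure also supports insertions and deletions of
points.

\subsection{Previous Work}

\paragraph{Range $\alpha$-Majority:}
The problem goes back to Karpinski and Nekrich~\cite{KN08}.  In a static
array it can be solved in linear space and $O(1/\alpha)$
time~\cite{BGMNN}.  Elmasry~\etal~\cite{EHMN} gave a dynamic structure
for boxes with $O(n\lg^{d-1}n)$ space and $O((\lg^d n)/\alpha)$ query
and amortized update time.\footnote{Throughout, $\lg x$ stands for
  $\max\{1,\log_2 x\}$.}  They asked whether its space or query time can
be lowered for $d \ge 2$.  Gagie~\etal~\cite{GHN} later compressed the
one-dimensional structure.  These dynamic solutions first extract
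$O(1/\alpha)$ candidates and then count each candidate separately.

\paragraph{Histograms and Frequencies:}
Frequency reporting was introduced by Gupta~\etal~\cite{GJS95} under the
name \emph{type-2 counting}.  In the plane, Chan, He and
Nekrich~\cite{CHN20} achieved $O(n\lg^{1+\eps}n)$ space and
$O(\lg n/\lg\lg n + k\lg\lg n)$ query time, by packing the counters of
several colours into a word.  Adding range trees and the logarithmic
method to their structure gives a cost per colour of
$\lg^{d-2+o(1)} n$ in $d$ dimensions, and of $\lg^{d-1+o(1)} n$ in the
dynamic case.  Glazenburg and Staals~\cite{GS26}, who work mainly on the
pointer machine, point out that even $O(n^{0.99}+k)$ query time is open
for near-linear space.

For simplices, one partition tree~\cite{M93,C12} per colour answers a
histogram query in $O(n^{1-1/d}\sigma^{1/d})$ time and linear space.
Similarly, it verifies $O(1/\alpha)$ candidates in
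$O(n^{1-1/d}\alpha^{-1/d})$ time.  Afshani~\etal~\cite{ACRW23} improved
the histogram bound by a power of the word size, again by packing.

\paragraph{Lower Bounds:}
A single planar counting query needs $\Omega(\lg n/\lg\lg n)$ probes in
$n\lg^{O(1)}n$ space~\cite{P07}.  In the arithmetic (semigroup) model,
Glazenburg and Staals~\cite{GS26} extended a theorem of
Chazelle~\cite{C90} to show that weighted histograms in space $S$ cost
\[
\Omega\left(\sigma\left(\frac{\lg(n/\sigma)}{\lg(S/n)}\right)^{d-1}\right)\enspace.
\]
Thus, in that model, one count per colour is optimal.  Direct sum
theorems are also known for some cell-probe lower bound
techniques~\cite{PT09,WY14}, but they do not concern a single query that
is put to all of the instances.

\paragraph{Other Related Work:}
Our main tool comes from \emph{coded caching}, introduced by Maddah-Ali
and Niesen~\cite{MN14}.  The combinatorial object that we need is known
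there as a placement delivery array~\cite{YCTC17}.  Its relation to
Ruzsa--Szemer\'edi graphs appears in~\cite{STD17,SZG18}.  Our
construction borrows the use of nearly orthogonal directions from
Fischer~\etal~\cite{FLNRRS02}, and the use of concentration of measure
from Alon, Moitra and Sudakov~\cite{AMS12}.  It is designed for a regime
in which the caches are polynomially small and almost nothing may be
lost in the rate.  The way we decode resembles the repair of zigzag
codes~\cite{TWB13}.  The failure of a direct sum has a well-known
precedent in Uhlig's mass production theorem for circuits~\cite{U74}.

\subsection{Our Results}

We work in the cell-probe model~\cite{Y81} with cells of $\Theta(\lg n)$
bits: the cost of an operation is the number of cells that it reads or
writes.  All of our structures are deterministic and exact.

Our starting point is Theorem~\ref{thm:many}, which applies to every
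static problem.  Suppose that an instance has $s$ words and that there
are $m \ge s$ possible queries.  If the number of instances is at least
$2^{c\lg^2 s\,\lg m\,\lg\lg m}$, for a suitable constant $c$, then they
can be stored in linear space so that a common query costs $O(1)$ probes
per instance.  With only $m^{O(1)}$ instances, the cost is
$O(s^{\eps})$ per instance.  In our applications the instances are
pieces of the colour classes within a node of a range tree or partition
tree.  Table~\ref{tab:results} lists the consequences.

\begin{table}
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}
\hline
Problem & Source & Space & Query & Update \\
\hline
boxes, majority & \cite{EHMN} & $O(n\lg^{d-1}n)$ & $O((\lg^d n)/\alpha)$ & $O((\lg^d n)/\alpha)$* \\
boxes, histogram & via \cite{CHN20} & $n\lg^{O(1)}n$ & $\sigma\lg^{d-1+o(1)}n$ & $\lg^{O(1)}n$* \\
boxes, both & Thm.~\ref{thm:dynamic} & $O(n\lg^{2(d-1)/3+\eps}n)$ & $O(\sigma\lg^{2(d-1)/3}n)$ & $O(\lg^{(2d+1)/3+\eps}n)$* \\
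\hline
boxes, weighted & \cite{GS26} & $n\lg^{O(1)}n$ & $O(\sigma(\lg n/\lg\lg n)^{d-1})$ & -- \\
boxes, weighted & Thm.~\ref{thm:weighted} & $O(n\lg^{2(d-1)/3+\eps}n)$ & $O(\sigma\lg^{2(d-1)/3}n)$ & -- \\
\hline
plane, frequencies & \cite{CHN20} & $O(n\lg^{1+\eps}n)$ & $O(\frac{\lg n}{\lg\lg n}+k\lg\lg n)$ & -- \\
plane, frequencies & Thm.~\ref{thm:plane} & $O(n\lg^6 n)$ & $O(n^{\eps}+k)$ & -- \\
\hline
simplices, majority & via \cite{M93} & $O(n)$ & $O(n^{1-1/d}\alpha^{-1/d})$ & -- \\
simplices, majority & Thm.~\ref{thm:simplex} & $O(n)$ & $O(n^{1-1/d-\delta}\alpha^{-1/d})$ & -- \\
\hline
\end{tabular}
\caption{\label{tab:results}Old and new bounds.  The new ones count cell
  probes, and a star marks an amortized bound.  The rows for boxes
  assume $\sigma \ge n^{\eps}$.  The rows for simplices assume
  $n^{\eps} \le 1/\alpha \le n^{1-\eps}$, and $\delta>0$ depends on
  $\eps$ and $d$.}
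\end{table}

The weighted result cannot be explained by packing, since each weight
fills a word.  For example, take $\sqrt n$ unrelated planar sets of
$\sqrt n$ weighted points each.  In near-linear space, a range sum on
any one of them alone needs $\Omega(\lg n/\lg\lg n)$ probes.  Stored
together, they need $O(\lg^{2/3}n)$ probes each.

The results have three limitations.  First, decoding takes many more
arithmetic operations than probes, so we claim no word-RAM bounds.  What
we show is that the memory accesses are avoidable, and therefore that no
cell-probe lower bound can match the earlier structures.  Second, the
savings require many colours.  Third, our bound for boxes depends on
$\sigma$ rather than on $1/\alpha$.  It improves the space, query and
update bounds of~\cite{EHMN} when $\sigma$ is, say, $O(1/\alpha)$, but
it does not improve the query bound for an arbitrary number of colours.

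\paragraph{Road Map:}
Section~\ref{sec:many} proves the general theorem.
Section~\ref{sec:weighted} applies it to weighted points and boxes, and
Section~\ref{sec:unit} treats unit weights and updates.
Section~\ref{sec:plane} gives output-sensitive structures in the plane,
and Section~\ref{sec:simplex} deals with simplices.

\paragraph{Assumptions:}
Colours are integers in $[\sigma]=\{1,\dots,\sigma\}$, where
$\sigma\le n$.  A coordinate or a weight occupies $O(1)$ cells.
Coordinates may be real, as we never use them to encode anything else.
Hidden constants may depend on $d$ and on the constant $\eps>0$.  When a
structure is built on a smaller set, $n$ keeps its global meaning.
Since computation is free, building a static structure costs only as
many probes as it takes to read the input and write the result.

\section{\label{sec:many}One Query on Many Instances}

Consider $N$ instances and $m$ queries.  The table of all answers has an
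entry $(a,u)$ for each query $a$ and instance $u$.  We shrink this table
by dividing its entries into groups and keeping only the exclusive-or of
each group.  Query $a$ will read a small set $V_a$ of instances in full,
and use them to cancel the entries that it does not want.

\begin{definition}
A \emph{schedule} consists of sets $V_1,\dots,V_m\subseteq[N]$ and a
partition of the pairs $\{(a,u) : a \in [m],\ u\in[N]\setminus V_a\}$
into groups, such that $v\in V_a$ whenever $(a,u)$ and $(b,v)$ are
distinct pairs in the same group.
\end{definition}

For example, if $N=m$, then the sets $V_a=\{a\}$ and the groups
$\{(a,u),(u,a)\}$ form a schedule that halves the table.  We need a much
larger saving, while keeping the sets $V_a$ small.

\subsection{Constructing a Schedule}

We represent instances by Gaussian points and queries by nearly
orthogonal directions.  The pair $(a,u)$ is represented by moving point
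$u$ far out in direction $a$, and pairs that land close together are
grouped.  If $(b,v)$ lands near $(a,u)$, then point $v$ must have been
far out in direction $a$ from the start, and few points are.

\begin{lemma}\label{lem:schedule}
There is an absolute constant $C$ with the following property.  If
$2\le r\le m$, $0<\tau\le1$, and
\begin{equation}\label{eq:cond}
\lg N\ \ge\ C\,\frac{\lg m}{\tau^2}\,\lg\left(\frac{2\lg m}{\tau\lg r}\right)\enspace,
\end{equation}
then there is a schedule with at most $97Nr$ groups in which
$|V_a|\le19Nr^{\tau-1}$ for all $a$.
\end{lemma}

\begin{proof}
Let $G(x)$ be the probability that a standard normal variable is at
least $x$.  We use the standard estimates $G(x)\le e^{-x^2/2}$ and
$x\le-(\ln G)'(x)\le x+1$, valid for $x\ge0$.  Define $\rho$ by
$G(\rho)=1/(8r)$.  Then $\rho>1$, because $G(1)>1/16$, and the estimates
give $\frac23\ln(4r)\le\rho^2\le2\ln(8r)$.  They also give
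$G(2\rho)\le e^{-3\rho^2/2}G(\rho)\le G(\rho)/2$, so the interval
$[\rho,2\rho]$ has normal measure at least $1/(16r)$.  Put
$\theta=\tau/16$ and $\rho'=(1-4\theta)\rho$.  We have
\begin{equation}\label{eq:tail}
G(\rho')\le G(\rho)\,e^{4\theta\rho(\rho+1)}\le G(\rho)\,e^{8\theta\rho^2}
\le(8r)^{\tau-1}\le r^{\tau-1}\enspace.
\end{equation}

Let $H=\lceil8\theta^{-2}\ln m\rceil$, and note that $\rho^2\le H$.
Choose unit vectors $e_1,\dots,e_m\in\mathbb{R}^H$ with
$|\langle e_a,e_b\rangle|\le\theta$ for $a\ne b$.  Such vectors exist:
if the coordinates are $\pm1/\sqrt H$ at random, then by Hoeffding's
inequality a given pair fails with probability at most
$2e^{-\theta^2H/2}\le2m^{-4}$.

Divide the ball of radius $5\sqrt H$ about the origin into $J$ regions
of diameter at most $\theta\rho$, using the Voronoi cells of a maximal
$(\theta\rho/2)$-separated subset of the ball.  Comparing volumes gives
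$J\le(1+20\sqrt H/(\theta\rho))^H$.  Let $t=\log_2(4mJ)$.  Since
$\sqrt H/(\theta\rho)=O(\tau^{-2}\sqrt{\lg m/\lg r})$,
Condition~(\ref{eq:cond}) implies $N\ge rJt$ if $C$ is large enough.

For each $u\in[N]$, draw a standard Gaussian vector
$x_u\in\mathbb{R}^H$, and a standard normal variable $z_u$ conditioned
to lie in $[\rho,2\rho]$, all independently.  Define
\[
V_a=\{u : |\langle x_u,e_a\rangle|\ge\rho'\ \text{ or }\ \|x_u\|>2\sqrt H\}\enspace,
\qquad
y_{a,u}=x_u+(z_u-\langle x_u,e_a\rangle)\,e_a\enspace.
\]
By~(\ref{eq:tail}) and Gaussian concentration, $u\in V_a$ has
probability at most $2r^{\tau-1}+e^{-H/2}\le3r^{\tau-1}$.  For fixed
$a$, the points $y_{a,1},\dots,y_{a,N}$ are independent.  Each is
distributed as a standard Gaussian vector conditioned on its
$e_a$-component lying in $[\rho,2\rho]$.  Hence it falls in a region $R$
with probability at most $16r\nu(R)$, where $\nu$ is the standard
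Gaussian measure.

A binomial variable $X$ satisfies $\Pr[X\ge x]\le2^{-x}$ for
$x\ge6\,\mathrm{E}[X]$.  We apply this to $m+mJ$ variables.  With
probability at least $1-2mJ\cdot2^{-t}=1/2$, for all $a$ and $R$,
\[
|V_a|\le18Nr^{\tau-1}+t\qquad\text{and}\qquad
|\{u:y_{a,u}\in R\}|\le96Nr\,\nu(R)+t\enspace.
\]
Fix such an outcome.  As $t\le N/r$, the bound on $|V_a|$ follows.

If $u\notin V_a$, then $y_{a,u}$ differs from $x_u$ by a multiple of
$e_a$ of length at most $3\rho$.  In particular
$\|y_{a,u}\|\le5\sqrt H$, so $y_{a,u}$ lies in some region.  For each
region $R$ and each $a$, number the pairs $(a,u)$ with $u\notin V_a$ and
$y_{a,u}\in R$ consecutively from $1$.  Let two pairs be in the same
group if they have the same region and the same number.  There are at
most $\sum_R(96Nr\nu(R)+t)\le97Nr$ groups.

Finally, let $(a,u)$ and $(b,v)$ be distinct pairs in one group.  Then
$a\ne b$, and so
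\[
\langle x_v,e_a\rangle\ \ge\ \langle y_{b,v},e_a\rangle-3\rho\theta
\ \ge\ \langle y_{a,u},e_a\rangle-4\rho\theta\ =\ z_u-4\rho\theta\ \ge\ \rho'\enspace.
\]
Therefore $v\in V_a$.  \qed
\end{proof}

\subsection{Supporting Queries}

\begin{theorem}\label{thm:many}
Consider a static problem with $m$ queries, in which an instance takes
$s$ words and an answer takes $O(1)$ words.  Let $N$, $r$ and $\tau$ be
as in Lemma~\ref{lem:schedule}.  Any $N$ instances can be stored in
$O(N(r+s))$ cells so that, for any query, its answers on all $N$
instances can be found with $O(N+Nsr^{\tau-1})$ probes.
\end{theorem}

\begin{proof}
Use the lexicographically first schedule that meets the bounds of
Lemma~\ref{lem:schedule}.  It depends only on the parameters, so the
query algorithm can compute it without probes.  We store the instances.
For each group we also store the bitwise exclusive-or, over its pairs
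$(b,v)$, of the answer to query $b$ on instance $v$.

Given query $a$, read every instance in $V_a$.  This determines the
answer to \emph{every} query on these instances.  For each $u\notin V_a$,
read the value stored for the group of $(a,u)$.  Each other pair $(b,v)$
of this group has $v\in V_a$, so its contribution is known and can be
cancelled.  What remains is the answer to $a$ on $u$.  The cost is
$O(s|V_a|+N)$.  \qed
\end{proof}

The two statements in the introduction are obtained by taking $r=s$,
with $\tau=1/\lg s$ and $\tau=\eps$, respectively.  We shall use the
theorem in the following form.

\begin{lemma}\label{lem:labels}
Suppose we have at most $\sigma b$ items, each with a colour, a weight,
and a label of $O(1)$ words.  Let $T_1,\dots,T_m$ be sets of labels that
are known to the query algorithm.  Suppose that $2\le b\le r\le m$, that
$0<\tau\le1$, and that~(\ref{eq:cond}) holds for $N=2\sigma$.  Using
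$O(\sigma r)$ cells, we can find the weighted histogram of the items
with labels in any given $T_a$ with $O(\sigma+\sigma br^{\tau-1})$
probes.
\end{lemma}

\begin{proof}
Cut each colour class into pieces of $b$ items, of which only the last
may be smaller.  There are at most $2\sigma$ pieces, and we add empty
ones to get exactly $2\sigma$.  Store the colour of each piece, and
apply Theorem~\ref{thm:many} with the pieces as instances.  The answer
to query $a$ on a piece is the total weight of its items with labels in
$T_a$.  Adding the answers by colour gives the histogram.  \qed
\end{proof}

\section{\label{sec:weighted}Weighted Histograms in Boxes}

A range tree~\cite{B80} of large degree has few levels, but needs large
tables at its nodes.  Lemma~\ref{lem:labels} lets us keep the degree
without paying for the tables.  Define
\[
\gamma(x)=\max\{1,(x/\lg x)^{1/3}\}\enspace.
\]

\begin{theorem}\label{thm:weighted}
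Let $S$ be a multiset of $O(n)$ weighted points in $\mathbb{R}^d$ with
colours in $[\sigma]$.  Let $f=O(\lg n)$ be a positive integer, and put
\[
h=1+\frac{\lg n}{f\,\gamma((\lg\sigma)/f)}\enspace.
\]
There is a structure of $O(|S|\,2^fh^{d-1})$ cells that answers weighted
histogram queries for boxes with $O((\sigma+\lg n)h^{d-1})$ probes.  In
particular, if $\sigma\ge n^{\eps}$, then $O(n\lg^{2(d-1)/3+\eps}n)$
cells and $O(\sigma\lg^{2(d-1)/3}n)$ probes suffice.
\end{theorem}

\begin{proof}
Replace the coordinates on each axis by the ranks $0,\dots,|S|-1$,
breaking ties arbitrarily.  By binary search and inclusion--exclusion, a
box reduces to $2^d$ orthants of the form
$\{p : p_i<z_i\text{ for all }i\}$, with integers $0\le z_i\le|S|$.

Let $B=2^\ell$, where the integer $\ell\ge1$ is fixed below.  Write each
of the first $d-1$ coordinates with $h'=O(1+(\lg n)/\ell)$ digits in
base $B$.  For each vector $t\in[h']^{d-1}$, partition $S$ into
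\emph{lists}: two points share a list if, for each $i<d$, their $i$-th
coordinates have the same first $t_i-1$ digits.  Each list is sorted by
the last coordinate.  The \emph{digit vector} of a point consists of
digit $t_i$ of its $i$-th coordinate, for $i<d$.

Classify the points of an orthant by the first digit at which $p_i$
differs from $z_i$, for each $i<d$.  This splits the orthant into
$(h')^{d-1}$ disjoint parts, one for each $t$.  The part for $t$
consists of those points in a prefix of one list whose digit vector is
smaller than that of $z$ in every component.  The list and the prefix
are found by binary search with $O(\lg n)$ probes.  We show how to find
the histogram of such a part with $O(\sigma)$ more probes.

Cut each list into \emph{blocks} of $\sigma$ points, and group the
blocks into \emph{chunks} of $B^{d-1}$ blocks.  Only the last block and
the last chunk may be smaller.  For each chunk except the first, and for
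each of the $B^{d-1}$ digit vectors that a query may have, store the
histogram contributed by all earlier chunks.  This takes
$O(\sigma B^{d-1})$ cells, which we charge to the points of the previous
chunk.  The block in which the prefix ends is scanned.  It remains to
handle the earlier blocks of its chunk.

Consider a chunk with $b\ge2$ blocks, and thus at least $\sigma b/2$
points.  Label each point by its block number and digit vector.  With
$D=2(d-1)$, a query selects one of at most $B^D$ fixed sets of labels.
We claim that, for some $\ell=\Omega(f\gamma((\lg\sigma)/f))$, these
queries can be answered with $O(\sigma)$ probes from $O(\sigma b2^f)$
cells.

Suppose that $\ell=gf$ for an integer $g\ge1$.  Apply
Lemma~\ref{lem:labels} with
\[
r=b\,2^f,\qquad m=B^D2^f,\qquad \tau=1/(1+Dg)\enspace,
\]
repeating sets of labels to reach $m$.  Then $\lg m=f/\tau$, so
$r^\tau\le m^\tau=2^f$ and $br^{\tau-1}\le1$.  The space and the query
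cost are therefore as claimed.  Since $\lg r\ge f$, the right side
of~(\ref{eq:cond}) is at most
$Cf\tau^{-3}\lg(2/\tau^2)\le C_d\,fg^3\lg(2g)$, for a constant $C_d$.
If $\lg\sigma\ge C_df$, we take the largest $g$ with
$C_d\,fg^3\lg(2g)\le\lg\sigma$, which is
$\Theta(\gamma((\lg\sigma)/f))$.  Otherwise
$\gamma((\lg\sigma)/f)=O(1)$.  In that case we take
$\ell=\lceil f/D\rceil$, and store all $B^D=O(2^f)$ histograms of the
chunk explicitly.  This proves the claim.

Thus $h'=O(h)$, and each $t$ accounts for $O(|S|2^f)$ cells and
$O(\sigma+\lg n)$ probes.  For the last statement, take
$f=\lceil\eps\lg\lg n\rceil$.  Then
$h=O(((\lg n)/f)^{2/3}(\lg\lg n)^{1/3})=O(\lg^{2/3}n)$.  \qed
\end{proof}

\section{\label{sec:unit}Unit Weights and Dynamic Point Sets}

For unweighted points we can save almost another logarithmic factor.  As
in the work of Chan, He and Nekrich~\cite{CHN20}, we split a count into
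pieces of geometrically increasing length, and pack the pieces of
several colours into a word.  We obtain the pieces from low-discrepancy
halving, which works in every dimension and under updates.  In this
section and the next, $L=\lg n$.

\subsection{Splitting Counts into Layers}

\begin{lemma}\label{lem:halve}
There is a $\Delta=\Theta(L^{2d})$ such that every multiset $S$ of at
most $2n$ coloured points has a subset $S'$ with $|S'|\le|S|/2$ and
$\bigl||S(\QR,c)|-2|S'(\QR,c)|\bigr|\le\Delta$ for all boxes $\QR$ and
colours $c$.
\end{lemma}

\begin{proof}
We use a standard argument, treating each colour separately in rank
space.  Each point lies in $O(L^d)$ dyadic boxes.  By the Beck--Fiala
theorem~\cite{BF81}, a set system in which each element lies in at most
$t$ sets has discrepancy less than $2t$.  So the points can be given
signs whose sum in each dyadic box has absolute value $O(L^d)$.  Every
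box is a disjoint union of $O(L^d)$ dyadic boxes.  Keep the smaller sign
class.  \qed
\end{proof}

Let $\lambda=\lceil\log_2((L+2)\Delta)\rceil=\Theta(\lg L)$, where we may
assume $\Delta\ge1$.  Call $S=S_0\supseteq S_1\supseteq\cdots$ a
\emph{halving sequence} if $|S_j|\le|S|/2^j$ and
\[
\bigl||S_j(\QR,c)|-2|S_{j+1}(\QR,c)|\bigr|\le2^\lambda
\]
for all $j$, $\QR$ and $c$.  Repeated use of Lemma~\ref{lem:halve} gives
one, with room to spare.

Put $\beta_i=2^i\lambda$.  Let $j_0=0$, and $j_i=\beta_i$ for $i\ge1$.
\emph{Layer} $i$ is the set $S_{j_i}$.  We keep only the layers with
$j_i\le\lg(2n)$, since the others are empty, and so $\beta_i=O(L)$.  For
a constant $\eta\in(0,1/4]$, define
\[
f_i=\lceil\eta\beta_i\rceil,\qquad
\gamma_i=\gamma((\lg\sigma)/\beta_i),\qquad
h_i=L/(\beta_i\gamma_i)\enspace.
\]
For $i\ge1$ we have $4^{f_i}\le4\cdot2^{\beta_i/2}$ and
$2^{\beta_i/2}\ge(L+2)^i$.  Hence, if $\eta$ is small enough,
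\begin{equation}\label{eq:overhead}
4^{f_0}=O(L^{\eps})\qquad\text{and}\qquad
\sum_{i\ge1}2^{-\beta_i}4^{f_i}=O(1/L)\enspace.
\end{equation}
Moreover, if $\sigma\ge n^{\eps}$, then
\begin{equation}\label{eq:heights}
h_i=O\bigl((L/\beta_i)^{2/3}(\lg L)^{1/3}\bigr)=O(2^{-2i/3}L^{2/3})\enspace.
\end{equation}

\begin{lemma}\label{lem:residues}
The histogram of $S$ in a box is determined by the histograms of its
layers in that box, where the one for layer $i$ is given modulo
$2^{4\beta_i}$.
\end{lemma}

\begin{proof}
Fix a colour, let $n_j$ be its count in $S_j$ within the box, and let
$t=j_{i+1}-j_i\le2\beta_i$.  Summing the errors of $t$ halving steps
gives $|n_{j_i}-2^tn_{j_{i+1}}|<2^{t+\lambda}\le2^{3\beta_i}$.  So
$n_{j_{i+1}}$ and the residue of $n_{j_i}$ determine $n_{j_i}$.  Start
from the first discarded layer, whose count is zero, and work down to
$i=0$.  \qed
\end{proof}

\begin{lemma}\label{lem:layer}
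A multiset $U$ of $O(n)$ coloured points with weights $\pm1$ can be
stored in $O(|U|\,2^{f_i}h_i^{d-1})$ cells so that its weighted
histogram in a box, modulo $2^{4\beta_i}$, can be found with
$O((\sigma\beta_i/L+L)\,h_i^{d-1})$ probes.
\end{lemma}

\begin{proof}
Divide the colours into \emph{bundles} of $\lceil L/\beta_i\rceil$
colours.  The number $\sigma_i$ of bundles lies between $\sigma/(L+1)$
and $1+\sigma\beta_i/L$.  Recolour each point by its bundle.  As its new
weight, use a vector of $\lceil L/\beta_i\rceil$ residues modulo
$2^{4\beta_i}$, with the old weight in the position of the old colour
and zeros elsewhere.  These vectors form a group whose elements take
$O(1)$ words, so Theorem~\ref{thm:weighted} applies with $\sigma_i$
colours and $f=f_i$.

If $\sigma\ge(L+1)^2$, then $\lg\sigma_i\ge\frac12\lg\sigma$.  Otherwise
$\gamma_i=O(1)$.  In both cases
$\gamma((\lg\sigma_i)/f_i)=\Omega(\gamma_i)$.  As also
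$\beta_i\gamma_i=O(L)$, the parameter $h$ of that theorem is $O(h_i)$.
\qed
\end{proof}

\begin{theorem}\label{thm:static}
Let $S$ be a set of at most $n$ points with colours in $[\sigma]$.  If
$d=2$, histogram queries for boxes can be answered using $O(|S|\lg^2n)$
cells and
\[
O\left(\lg^2n+\sigma\lg\frac{\lg n}{\lg\sigma}\right)
\]
probes.  If $d\ge3$ and $\sigma\ge n^{\eps}$, they can be answered using
$O(|S|\lg^{2(d-1)/3+\eps}n)$ cells and
$O(\sigma\lg^{(2d-5)/3}n\,\lg\lg n)$ probes.
\end{theorem}

\begin{proof}
Store each layer of a halving sequence as in Lemma~\ref{lem:layer}, and
combine the answers by Lemma~\ref{lem:residues}.  The space bounds
follow from~(\ref{eq:overhead}), together with $h_i\le L$ and $\eps=1$
when $d=2$, and with~(\ref{eq:heights}) when $d\ge3$.

For $d=2$, layer $i$ costs $O(\sigma/\gamma_i+L^2/\beta_i)$ probes.
Since $\gamma(x)=\Omega(x^{1/4})$, the terms $1/\gamma_i$ with
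$\beta_i\le\lg\sigma$ have sum $O(1)$.  There are $O(\lg(L/\lg\sigma))$
other terms, each at most $1$.  For $d\ge3$, by~(\ref{eq:heights}),
layer $i$ costs $O(\sigma\lambda L^{(2d-5)/3}2^{-i(2d-5)/3})$ probes,
and these costs decrease geometrically.  \qed
\end{proof}

\subsection{Supporting Updates}

The logarithmic method~\cite{BS80} would multiply the query cost by $L$.
We can do better, because the higher layers change rarely and can afford
a larger base.

\begin{theorem}\label{thm:dynamic}
Let $d\ge2$ and $\sigma\ge n^{\eps}$.  A set of at most $n$ coloured
points in $\mathbb{R}^d$ can be maintained in
$O(n\lg^{2(d-1)/3+\eps}n)$ cells, with $O(\lg^{(2d+1)/3+\eps}n)$
amortized probes per insertion or deletion, so that a histogram query
for a box takes $O(\sigma\lg^{2(d-1)/3}n)$ probes.  The same bound holds
for $\alpha$-majority queries, with $\alpha$ given at query time.
\end{theorem}

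\begin{proof}
We keep the current points in a balanced search tree, and rebuild
everything after every $n$ updates.  Deleted points are inserted into a
second copy of the structure, whose answers are subtracted.  So it is
enough to handle at most $2n$ insertions into an initially empty
multiset $S$.

Keep $S$ in \emph{buckets} whose sizes are distinct powers of two,
merging them as in a binary counter.  When a bucket is created, compute
its halving sequence by Lemma~\ref{lem:halve}, and record with each
point the last set of the sequence that contains it.  This costs $O(L)$
amortized probes.  Let $S_j$ be the union of the $j$-th sets of all
buckets.  There are at most $L+2$ buckets, so $S_0,S_1,\dots$ is a
halving sequence.  At most $2n/2^t$ buckets of size $2^t$ are ever
created, and each contributes at most $2^{t-j}$ points to $S_j$.
Therefore points enter or leave $S_j$ only $O(nL/2^j)$ times in total.

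Let $U_i$ be the multiset that records the changes to layer $i$, with
weight $+1$ for an entering point and $-1$ for a leaving one.  It only
grows, and its weighted histograms are the histograms of the layer.  We
have $|U_0|\le2n$, and $|U_i|=O(nL2^{-\beta_i})$ for $i\ge1$.

We maintain $U_i$ by the logarithmic method in base $2^{f_i}$.  That is,
if digit $t$ of $|U_i|$ in this base is $x$, then level $t$ holds
$x2^{tf_i}$ elements in one structure of Lemma~\ref{lem:layer}.  There
are $O(L/\beta_i)$ levels.  Level $t$ has fewer than $2^{(t+1)f_i}$
elements, and it is rebuilt once per $2^{tf_i}$ additions to $U_i$.
Layer $i$ thus takes $O(|U_i|2^{f_i}h_i^{d-1})$ cells, and all of its
rebuilding takes $O(|U_i|4^{f_i}Lh_i^{d-1})$ probes.  Summing over $i$
with~(\ref{eq:overhead}) and~(\ref{eq:heights}) gives
$O(nL^{2(d-1)/3+\eps})$ cells and $O(nL^{1+2(d-1)/3+\eps})$ probes in
total, as required.

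A query visits every level of every layer, and then applies
Lemma~\ref{lem:residues}.  By~(\ref{eq:heights}), its cost is
\[
O\left(\sum_i\frac{L}{\beta_i}\left(\frac{\sigma\beta_i}{L}+L\right)h_i^{d-1}\right)
=O\left(\sigma\sum_ih_i^{d-1}\right)=O\bigl(\sigma L^{2(d-1)/3}\bigr)\enspace.
\]
The $\alpha$-majorities are read off from the histogram.  \qed
\end{proof}

\section{\label{sec:plane}Output-Sensitive Queries in the Plane}

In the plane, Theorem~\ref{thm:static} costs $O(1)$ per colour once
$\sigma\ge n^{\eps}$.  We now replace $\sigma$ by the number of colours
that occur in the query.  The reduction uses a simple coloured shallow
cutting (cf.~\cite{CHN20}).

\begin{theorem}\label{thm:plane}
A set of $n$ coloured points in the plane can be stored in $O(n\lg^6n)$
cells so that the $k$ colours in an axis-parallel rectangle, with their
frequencies, can be reported with
$O(\lg^2n+k\lg(\lg n/\lg k))$ probes.  This is $O(n^{\eps}+k)$ for every
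constant $\eps>0$.
\end{theorem}

\begin{proof}
Build a two-level binary range tree, and cut the query at the nodes
where its search paths split.  The rectangle becomes at most four
quadrant queries on disjoint canonical subsets, each with at most $k$
colours in its answer.  The canonical subsets have total size $O(nL^2)$.
It suffices to answer quadrant queries on a set of $n'$ points using
$O(n'L^4)$ cells.

After reflection and reduction to rank space, the points have distinct
coordinates in $[n']$ on each axis.  Let $W(x,y)$ be the set of points
$p$ with $p_1\le x$ and $p_2\le y$.  A query is a set $W(x,y)$ with
$x,y\in[n']$.  We build the following structure for each power of two
$K<2n'$.

Let $t=\lceil n'/K\rceil$.  For $i\in[t]$, put $x_i=\min\{iK,n'\}$, and
let $y_i$ be the largest $y\in\{0,\dots,n'\}$ for which $W((i-1)K,y)$
has at most $K$ colours.  Set $x_0=y_{t+1}=0$.  The $x_i$ increase, the
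$y_i$ do not increase, and $W(x_i,y_i)$ has at most $2K$ colours.  We
say that $K$ \emph{covers} the query if $y\le y_{\lceil x/K\rceil}$.  A
query with at most $K$ colours is covered by $K$.

Arrange $[t]$ in a balanced binary search tree.  For a node $v$ whose
subtree consists of the indices strictly between $a$ and $b$, let
\[
S_v=W(x_v,y_v)\setminus W(x_a,y_b)\enspace.
\]
At $v$ we store the at most $2K$ nonzero frequencies of $W(x_a,y_b)$.
We also rename the colours of $S_v$ into $[\min\{2K,n\}]$, and store the
renaming and the structure of Theorem~\ref{thm:static} for $S_v$.  Since
$|S_v|\le(x_v-x_a)+(y_v-y_b)$, the sets $S_v$ at one depth of the tree
have total size at most $2n'$.  Over all depths and all $K$, the space
is $O(n'L^4)$.

To answer a query, find the least $K$ that covers it.  Then
$K\le2\max\{k,1\}$.  Descend the tree, going right from $v$ if $x>x_v$,
otherwise going left if $y>y_v$, and otherwise stopping.  Throughout the
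descent we have $x>x_a$, $y>y_b$ and $a<\lceil x/K\rceil<b$.  So we stop
at a node with $x_a<x\le x_v$ and $y_b<y\le y_v$.  At this node,
$W(x,y)$ is the disjoint union of $W(x_a,y_b)$ and $W(x,y)\cap S_v$.
The frequencies of the first set are stored, and those of the second are
given by Theorem~\ref{thm:static}.  The cost is
$O(L^2+K\lg(L/\lg K))=O(L^2+k\lg(L/\lg k))$.  This is $O(k)$ if
$k\ge n^{\eps/2}$, and $O(n^{\eps})$ otherwise.  \qed
\end{proof}

The same construction answers majority queries for quadrants, whatever
the number of colours.

\begin{corollary}
Using $O(n\lg^5n)$ cells, $\alpha$-majority queries for planar quadrants
can be answered with $O(n^{\eps}+1/\alpha)$ probes, where $\alpha$ is
given at query time.
\end{corollary}

\begin{proof}
Define $y_i$ by counting points instead of colours, so that
$|W(x_v,y_v)|\le2K$.  For each power of two $\kappa\le4n$, build a copy
of the data at node $v$ that is restricted to the colours with more than
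$K/(2\kappa)$ points in $W(x_v,y_v)$.  There are at most $4\kappa$ such
colours, and the copies increase the space by a factor of $O(L)$.

A query uses the least $K$ that covers it and the least
$\kappa\ge\min\{1/\alpha,2n\}$.  If $K=1$ or $\kappa\ge2n$, then no
colour of $W(x_v,y_v)$ was discarded.  Otherwise the query contains more
than $K/2$ points and $\kappa\ge1/\alpha$, so no $\alpha$-majority was
discarded.  We obtain the counts of the retained colours with
$O(n^{\eps}+\kappa)$ probes, and the total count from an ordinary range
tree.  \qed
\end{proof}

\section{\label{sec:simplex}Halfspaces and Simplices}

In this section a \emph{simplex query} is an intersection of at most
$d+1$ halfspaces, which includes a single halfspace.  A hyperplane
\emph{crosses} a relatively open simplex if it meets the simplex without
containing it.  A simplex that is crossed by no bounding hyperplane of a
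query lies inside the query or is disjoint from it.  We need two known
results.

\begin{lemma}[Matou\v{s}ek~\cite{M92}]\label{lem:partition}
For $2\le s<n'$, any $n'$ points in $\mathbb{R}^d$ can be partitioned
into classes of at least $s$ and fewer than $2s$ points, each contained
in a relatively open simplex, so that every hyperplane crosses
$O((n'/s)^{1-1/d})$ of the simplices.
\end{lemma}

\begin{lemma}[\cite{M93,C12}]\label{lem:ptree}
Any $n'$ points in $\mathbb{R}^d$ can be stored in $O(n')$ space so that
the points in a simplex query can be counted in $O((n')^{1-1/d})$ time,
and reported in additional time proportional to their number.
\end{lemma}

We first consider histograms.  The usual approach stops a partition tree
at nodes of about $\sigma$ points and scans them.  We stop at
polynomially larger nodes, and apply Lemma~\ref{lem:labels} there.

\begin{lemma}\label{lem:simplexhist}
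For each $\eps>0$ there is a $\delta_0>0$ such that, if
$n^{\eps}\le\sigma\le n^{1-\eps}$, then weighted histogram queries for
simplices on at most $n$ points can be answered using $O(n)$ cells and
$O(n^{1-1/d-\delta_0}\sigma^{1/d})$ probes.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and, by adding points of weight zero,
that there are exactly $n$ points.  Let $b=\lceil n^{4\delta_0}\rceil$,
$M=\sigma b$ and $\varphi=\lceil b^{1/4}\rceil$.  We take $\delta_0$ so
small that $M<n$ and $\sigma\ge b^{c}$, where $c\ge d$ is a constant,
depending only on $d$, that is fixed below.

Let $s_i=M\varphi^i$, and let $I$ be the largest index with $s_I<n$.
Note that $I=O(1)$.  Apply Lemma~\ref{lem:partition} to the whole set
with $s=s_I$, then to each class with $s=s_{I-1}$, and so on down to
$s_0=M$.  This gives a tree of constant depth and degree at most
$2\varphi$.  Each of its $O(n/M)$ nodes stores its histogram and, except
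for the root, its simplex.

A query starts at the root.  At an internal node it adds the histograms
of the children whose simplices are uncrossed and inside the query, and
it visits the children whose simplices are crossed.  Since the depth is
constant, $O((n/M)^{1-1/d})$ nodes are visited.  An internal node costs
$O(\sigma\varphi)$ probes.  We show that a leaf can be handled at the
same cost using $O(M)$ cells.

Partition the leaf by Lemma~\ref{lem:partition} with
$s=\lceil M/b^d\rceil$.  There are at most $2b^d$ classes.  Choose a
\emph{representative} point in each class, and label each point by its
class.  A query selects the set $T$ of classes whose representatives it
contains.  Halfspaces cut $O(t^d)$ different subsets out of $t$ points,
so the number of possible sets $T$ is at most some $m=b^{O(1)}$, where
we may take $m\ge2b$.  Apply Lemma~\ref{lem:labels} to these sets in
lexicographic order, with $2b$ in place of $b$, and with $r=2b$ and
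$\tau=1/4$.  The right side of~(\ref{eq:cond}) is $O(\lg b)$, so the
condition holds if $c$ is large enough.  The space is
$O(\sigma b)=O(M)$.

At a leaf, the query first reads all the representatives and simplices,
which takes $O(b^d)=O(\sigma)$ probes.  It now knows the list of
possible sets and the position of $T$ in it.  Lemma~\ref{lem:labels}
gives the histogram of the union of the classes in $T$ with
$O(\sigma b^{1/4})$ probes.  This union agrees with the query on every
uncrossed class.  The $O(b^{d-1})$ crossed classes have
$O(M/b)=O(\sigma)$ points in all, and we scan them to correct the
histogram.

The total cost is
\[
O\left(\sigma b^{1/4}\left(\frac{n}{\sigma b}\right)^{1-1/d}\right)
=O\bigl(n^{1-1/d}\sigma^{1/d}b^{-1/4}\bigr)\enspace,
\]
because $1-1/d\ge1/2$.  \qed
\end{proof}

For majority queries no bound on the number of colours is needed, since
a colour with few points is polynomially cheaper to count.

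\begin{theorem}\label{thm:simplex}
For each $d\ge2$ and $\eps>0$ there is a $\delta>0$ with the following
property.  Given $n$ arbitrarily coloured points in $\mathbb{R}^d$ and a
fixed $\alpha$ with $n^{\eps}\le1/\alpha\le n^{1-\eps}$, there is a
structure of $O(n)$ cells that answers $\alpha$-majority queries for
simplices with $O(n^{1-1/d-\delta}\alpha^{-1/d})$ probes.
\end{theorem}

\begin{proof}
We first extract $O(1/\alpha)$ candidates by sampling.  Let $A$ be a
large constant multiple of $\lg n$.  For each $i\ge0$ with $A2^i\le n$,
let $R_i$ contain each point independently with probability $2^{-i}$.
There are $n^{O(1)}$ sets $X$ of the form $\PS(\QR)$ or $\PS(\QR,c)$.
By Chernoff bounds, we can fix the samples so that
\[
|X|/2^{i+1}\le|X\cap R_i|\le|X|/2^{i-1}
\]
for all such $X$ and all $i$ with $|X|\ge A2^i$.  Taking $X=\PS$ shows
that the samples have total size $O(n)$.  We store $\PS$, each sample,
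and each colour class in a structure of Lemma~\ref{lem:ptree}.

Given $\QR$, count $q=|\PS(\QR)|$.  If $\alpha q<A$, report all of
$\PS(\QR)$ and answer directly.  Otherwise take the largest $i$ with
$A2^i\le\alpha q$, and report $R_i\cap\QR$.  This set has at most
$4A/\alpha$ points, and every $\alpha$-majority has at least $A/2$ of
them.  So at most $8/\alpha$ candidates remain.  The cost so far is
$O(n^{1-1/d}+(\lg n)/\alpha)$.

We next verify the candidates.  Let $\delta_0$ be the constant of
Lemma~\ref{lem:simplexhist} for $\eps/3$.  Put
$\eta=\min\{\delta_0,\eps/2\}$ and $\sigma'=\lceil n^\eta/\alpha\rceil$.
Store the points of the $\sigma'$ most frequent colours (or of all
colours, if there are fewer) in the structure of that lemma.  One query
counts all of these colours with
$O(n^{1-1/d-\delta_0+\eta/d}\alpha^{-1/d})$ probes.  Any other colour
has at most $n/\sigma'$ points.  Counting the other candidates one at a
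time therefore costs
\[
O\bigl(\alpha^{-1}(n/\sigma')^{1-1/d}\bigr)
=O\bigl(n^{1-1/d-\eta(1-1/d)}\alpha^{-1/d}\bigr)\enspace.
\]
Both costs are within the claimed bound for $\delta=\eta/d$.  So is the
cost of extraction, because $n^{\eps}\le1/\alpha\le n^{1-\eps}$.  \qed
\end{proof}

\section{Conclusions}

Counting many colours in one range needs fewer memory accesses than
counting them one at a time, even when the weights fill whole words.
With polynomially many colours, the exponent $d-1$ of range trees drops
to $2(d-1)/3$, and the cost of partition trees drops by a polynomial
factor.  Planar frequency reporting becomes strictly output-sensitive in
near-linear space.

The main open problem is whether any of these savings can be had on the
word-RAM.  This would require a schedule that is explicit and that can be
decoded without evaluating every member of each group.  A second problem
is to reduce the number of instances in Lemma~\ref{lem:schedule}:
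replacing $\tau^2$ by $\tau$ in~(\ref{eq:cond}) would lower the exponent
in Theorem~\ref{thm:weighted} to $(d-1)/2$.  Finally, we do not know
whether $\sigma$ can be replaced by $1/\alpha$ in
Theorem~\ref{thm:dynamic}.  The difficulty is that the candidates may be
an arbitrary subset of the colours present at a node, while our
structure depends on querying a set of colours that is fixed in advance.

\end{document}
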